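\documentclass[12pt]{article}

\usepackage[T1]{fontenc} \usepackage[english]{babel}
\usepackage{latexsym, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\vZZ}{\vec{\mathbb{Z}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Pl}{\mathrm{Pl}}

\begin{document}

\title{Two-ended highly-arc-transitive digraphs\\ of composite valency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
M\"oller, Poto\v{c}nik and Seifter classified the two-ended highly-arc-transitive digraphs of prime valency. A complete classification up to isomorphism is given here when the valency is a product of two primes, and a recursive description when it is a prime power. We also characterize the valencies for which every such digraph is a product of digraphs of prime valency. They are exactly the valencies for which a conjecture of Cameron, Praeger and Wormald holds, and the number of them up to $x$ is asymptotic to $e^{-\gamma}x/\log\log\log x$.
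\end{abstract}

\section*{Introduction}

Cameron, Praeger and Wormald \cite{CPW} called a digraph highly-arc-transitive if, for each $k$, its directed paths of length $k$ form a single orbit of the automorphism group. The basic two-ended examples are the digraph $\Delta_d$, a two-way infinite chain of complete bipartite digraphs $\vec K_{d,d}$, and its iterated line digraphs $\Pl^r(\Delta_d)$. Conjecture~3.3 of \cite{CPW} predicted that all two-ended examples have complete bipartite alternets. (Definitions are collected in the next section.) DeVos, Mohar and \v{S}\'amal \cite{DMS} and Neumann \cite{Neumann} found counterexamples. A partial structure theorem is also proved in \cite{DMS}, where the problem of a characterization is left open. M\"oller, Poto\v{c}nik and Seifter \cite[Corollaries 14 and 16]{MPS} then showed that the conjecture is true for prime valency $p$, and that the only digraphs in that case are the $\Pl^r(\Delta_p)$. Related constructions are studied in \cite{MPS2} and \cite{DingWu}, but we know of no classification for any composite valency.

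This paper improves the classification of \cite{MPS} in two directions. First, we list all two-ended highly-arc-transitive digraphs of valency $pq$, where $p\le q$ are primes (Theorem~\ref{Tpq}), and decide when two of them are isomorphic (Theorem~\ref{TIso}). Besides products there are two families, one described by monomials when $p\mid q-1$ and one by quadratic polynomials when $p=q$. The second contains a counterexample to the conjecture of valency 4, which is the least possible (Example~\ref{EFour}). Secondly, we find exactly how far the result of \cite{MPS} extends unchanged. Theorem~\ref{TValencies} says that the conjecture holds for valency $d$ if and only if every example of valency $d$ is a product of digraphs $\Pl^r(\Delta_p)$. It also says that this happens if and only if $d$ is square-free and every connected edge-transitive bipartite graph whose number of edges divides $d$ is complete bipartite. Every such $d$ is coprime to $\varphi(d)$, and almost every number coprime to its totient is such a $d$ (Corollary~\ref{CDensity}).

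Sections 1 and 2 develop the tools, and show that a digraph of valency $p^k$ is built from a directed line by $k$ extensions of an explicit kind (Theorem~\ref{TPrimePower}). That description is recursive, and we do not obtain a list for every valency. The two main results are proved in Sections 3 and 4. The classification of finite simple groups enters only through results quoted in the proofs of Lemma~\ref{LReduction} and Corollary~\ref{CDensity}.

Several of the tools have earlier sources. Automorphisms of shortest support, and the quotients they define, come from \cite[Section~4]{DMS}, and the induction through line digraphs comes from \cite{MPS}. The index in Lemma~\ref{LIndex} and the merging of vertices in Section 4 are modelled on the theory of group shifts and group codes, see \cite{Kitchens, ForneyTrott, SMT}. Numbers that are coprime to their totient and avoid exceptional degrees of primitive groups were used for a different purpose by Dobson and Spiga \cite{DobsonSpiga}.

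\section*{Notation and terminology}

Our inductions require parallel arcs, so we allow them and call a digraph without them {\em simple}. Automorphisms permute both vertices and arcs, and act on the right. Paths are directed, but connectedness refers to the underlying graph.

A digraph $\Gamma$ is {\em layered} if its vertex set is partitioned into finite non-empty {\em levels} $\Gamma_i$, $i\in\ZZ$, and its arc set into sets $E_i$, where the arcs in $E_i$ lead from $\Gamma_i$ to $\Gamma_{i+1}$. A {\em line} is a two-way infinite path. The automorphisms that preserve every level form a profinite group $\Aut_0(\Gamma)$. A {\em shift} is an automorphism taking each $\Gamma_i$ to $\Gamma_{i+1}$, and a {\em finitary} automorphism is one that moves only finitely many arcs. If $g\in\Aut_0(\Gamma)$ fixes $\Gamma_i$ pointwise then $g$ can be {\em cut} at $\Gamma_i$: it is the product of an automorphism that is trivial on all $E_j$ with $j<i$ and one that is trivial on all $E_j$ with $j\ge i$.

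A {\em transitive pair} $(N,\sigma)$ consists of a closed subgroup $N\le\Aut_0(\Gamma)$ that is transitive on lines and a shift $\sigma$ that normalizes $N$. By multiplying $\sigma$ by an element of $N$ we can make it preserve a given line, or normalize a given Sylow subgroup of $N$. In this paper a {\em strip} is a connected layered digraph without sources or sinks that has a transitive pair. By \cite[Lemma~7]{MPS} and compactness, {\em the two-ended highly-arc-transitive digraphs are precisely the simple strips}. In a strip the same number $d$ of arcs enter and leave each vertex, and $d$ is the {\em valency}. The directed line $\vZZ$ is the only strip of valency~1.

An {\em invariant subgroup} for $(N,\sigma)$ is a closed normal subgroup $\Lambda$ of $N$ that is normalized by $\sigma$. The orbits of a stabilizer $\Lambda_v$ on the arcs leaving $v$ have a common length $\nu(\Lambda)$, and $\nu(\Lambda)>1$ if $\Lambda$ has a non-trivial finitary element. The vertices and arcs of the quotient $\Gamma/\Lambda$ are the $\Lambda$-orbits on vertices and on arcs. Paths in $\Gamma/\Lambda$ lift to $\Gamma$, so $\Gamma/\Lambda$ is a strip of valency $d/\nu(\Lambda)$.

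The {\em alternets} of a strip are the components of the bipartite digraphs formed by the sets $E_i$. An alternet is {\em complete} if each of its sources is joined to each of its sinks. The {\em line digraph} $\Pl(\Gamma)$ has levels $E_i$, and its arcs are the paths of length 2 in $\Gamma$. Its alternets correspond to the vertices of $\Gamma$, so $\Gamma$ and $\Pl(\Gamma)$ have the same automorphisms. Conversely, a simple strip $\Gamma$ with complete alternets equals $\Pl(\Gamma')$, where $\Gamma'$ is the strip whose vertices are the alternets of $\Gamma$ and whose arcs are the vertices of $\Gamma$.

For a set $X$ of size $d$ and $r\ge0$, the strip $B_X^r=B_d^r$ has the words $(x_i,\ldots,x_{i+r-1})\in X^r$ as vertices of level $i$ and the words $(x_i,\ldots,x_{i+r})$ as arcs in $E_i$. Thus $B_d^0$ is $\vZZ$ with $d$-fold arcs, and $B_d^{r+1}=\Pl(B_d^r)=\Pl^r(\Delta_d)$. Hence $\Aut_0(B_X^r)=\Sym(X)^\ZZ$, acting coordinatewise. The {\em layerwise product} $\Gamma\otimes\Gamma'$ of \cite{Neumann} has levels $\Gamma_i\times\Gamma'_i$ and arc sets $E_i\times E_i'$. It commutes with $\Pl$, and $B_c^r\otimes B_d^r\cong B_{cd}^r$.

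\section{Automorphisms with finite support}

Let $\Gamma$ be a strip of valency $d\ge2$ and put $m=|\Gamma_0|$. The elements of $\Aut_0(\Gamma)$ that fix all arcs outside $E_a\cup\cdots\cup E_b$ form a finite normal subgroup $K[a,b]$. Most of the first lemma is in \cite[Section 4]{DMS}.

\begin{lemma}\label{LSpan}
There is a least $s\ge0$ with $K[0,s]\ne1$. Put $K_k=K[k,k+s]$.
\begin{description}
\item[(a)] The group $K_k$ acts faithfully on $E_k$ and on $E_{k+s}$.
\item[(b)] The closed subgroup generated by the $K_k$ is their Cartesian product. If an element $g=\prod_k g_k$ of it fixes $\Gamma_i$ pointwise then $g$ acts on $E_i$ as $g_i$ does.
\end{description}
\end{lemma}

\begin{proof}
The pointwise stabilizer of $\Gamma_0\cup\Gamma_n$ has index at most $(m!)^2$ in $\Aut_0(\Gamma)$, which is transitive on the $md^n$ paths from $\Gamma_0$ to $\Gamma_n$. For large $n$ the stabilizer therefore moves one of these paths, and cutting shows that $K[0,n-1]\neq1$. So $s$ exists. Its minimality gives (a), and also $K_k\cap K_l=1$ for $k\ne l$. Thus the $K_k$ commute with one another.

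Suppose that $g$ fixes $\Gamma_0$ pointwise. Then so does $h=g_{-s}\cdots g_{-1}$, because all the other factors do. Cutting $h$ gives elements of the trivial groups $K[-s,-1]$ and $K[0,s-1]$. Hence $h=1$, and $g$ acts on $E_0$ as $g_0$. The same argument applies at every level. In particular, by (a), $g=1$ only if every $g_k$ is trivial.
\end{proof}

We call $s$ the {\em span} of $\Gamma$. It is positive precisely when $\Gamma$ is simple. We need the classification of \cite{MPS} with parallel arcs allowed, and its proof extends at no cost to quasi-primitive local actions, that is, those in which every normal subgroup acts trivially or transitively.

\begin{theorem}\label{TQuasi}
If the stabilizer in $\Aut(\Gamma)$ of a vertex is quasi-primitive on the arcs leaving it, in particular if $d$ is prime, then $\Gamma\cong B_d^s$.
\end{theorem}

\begin{proof}
The hypothesis implies that $K_0$ is transitive on the arcs leaving each vertex of $\Gamma_0$. We deduce the conclusion from this property by induction on $s$. If $s=0$ then $K_0$ fixes all vertices, so the arcs leaving a vertex are parallel and $\Gamma\cong B_d^0$. Let $s\ge1$. Since $K_0$ fixes $\Gamma_0$ pointwise, the out-neighbours of a vertex all have the same in-neighbours. So the alternets are complete and $\Gamma=\Pl(\Gamma')$. The group $K[0,n]$ of $\Gamma$ is the group $K[1,n]$ of $\Gamma'$. Hence $\Gamma'$ has span $s-1$ and has the same transitivity property, and $\Gamma\cong\Pl(B_d^{s-1})=B_d^s$.
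\end{proof}

Now let $(N,\sigma)$ be a transitive pair, where $\sigma$ preserves the line $L=(\alpha_i)$, $\alpha_i\in E_i$, and let $\Lambda$ be an invariant subgroup. Write $\Lambda_k$ for the group of elements of $\Lambda$ that are trivial on all $E_i$ with $i<k$. Let $H$ be the stabilizer of $L$ in $\Lambda$, and put
$$H_k=H\cap\Lambda_k,\qquad t=|\Lambda_k:H_k\Lambda_{k+1}|.$$
Conjugation by $\sigma$ shows that $t$ does not depend on $k$.

\begin{lemma}\label{LIndex}
With this notation the following hold.
\begin{description}
\item[(a)] The length of the $\Lambda_0$-orbit of the path $(\alpha_0,\ldots,\alpha_{n-1})$ divides $t^n$. There is a constant $c$ such that it is a multiple of $t^{n-c}$ for all $n>c$.
\item[(b)] The number $t$ divides $d$.
\item[(c)] If $\Lambda=\Aut_0(\Gamma)$ then $\Lambda_0$ is transitive on $E_n$ for large $n$. In particular $|E_0|$ divides a power of $d$.
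\end{description}
\end{lemma}

\begin{proof}
(a) Let $V_n$ be the stabilizer of the path in $\Lambda_0$ and let $J_n=H_0\Lambda_n$. Then $J_n\le V_n$ and $|\Lambda_0:J_n|=t^n$. The $V_n$ decrease to $H_0$ and $J_1$ is open in $\Lambda_0$, so $V_{c+1}\le J_1$ for some $c$. We show by induction that $V_{c+n}\le J_n$. An element of $V_{c+n+1}$ lies in $J_n$, so it equals $hg$ with $h\in H_0$ and $g\in\Lambda_n$. Here $g$ fixes $\alpha_n,\ldots,\alpha_{n+c}$, and the inclusion $V_{c+1}\le J_1$, conjugated by $\sigma^n$, gives $g\in H_n\Lambda_{n+1}$. Thus $hg\in J_{n+1}$.

(b) If $v$ is the initial vertex of $\alpha_0$ then $\Lambda_0$ is normal in $N_v$, which is transitive on the $d^n$ paths of length $n$ from $v$. So $t^{n-c}$ divides $d^n$ for all large $n$.

(c) The closure $\Lambda'$ of $\bigcup_k\Lambda_k$ is an invariant subgroup. By cutting, $\Lambda_0$ acts on the paths of length $n$ from $\Gamma_0$ as the pointwise stabilizer of $\Gamma_0$ does, and so it has at most $m!$ orbits on them. Hence $\Gamma/\Lambda'$ has a bounded number of such paths, and must be $\vZZ$. So some $\Lambda_{-n}$ is transitive on $E_0$. The last assertion follows from (a) and (b).
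\end{proof}

\section{Extensions and digraphs of prime power valency}

Let $\Sigma$ be a strip with a shift $\sigma$, let $q$ be a prime and let $s\ge0$. Write $\Sigma[1,s]$ for the subdigraph spanned by the levels $1,\ldots,s$. A {\em voltage} is a function $f$ from its arcs to $\FF_q$. It defines a cover $C_f$ of $\Sigma[1,s]$ with vertices $(v,y)$, $y\in\FF_q$, in which an arc $\alpha$ from $u$ to $v$ lifts to arcs from $(u,y)$ to $(v,y+f(\alpha))$. The {\em class} $[f]$ is $f$ modulo the {\em coboundaries} $\alpha\mapsto h(v)-h(u)$.

We use the following standard facts, see \cite{MMP}. If $g$ is an automorphism of the base and $[f'\circ g]=c[f]$ with $c\neq0$, then $g$ lifts to an isomorphism $C_f\to C_{f'}$ of the form $(v,y)\mapsto(v^g,cy+h(v))$. Over a connected base this condition is also necessary for $g$ to lift, and $C_f$ is connected if and only if $[f]\ne0$.

\begin{definition}
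Form $T_f$ from $\Sigma$ by replacing $\Sigma[1,s]$ with $C_f$, and replacing each arc that enters or leaves $\Sigma[1,s]$ at a vertex $v$ with $q$ arcs, one attached to each $(v,y)$. (If $s=0$, replace each arc in $E_0$ with $q$ parallel arcs.) For $k\in\ZZ$ let $T^{(k)}$ be a copy of $T_f$, mapped to $\Sigma$ by the natural projection followed by $\sigma^k$. The {\em extension} $\Sigma*f$ is the fibre product of all the $T^{(k)}$ over $\Sigma$. That is, a vertex or arc of $\Sigma*f$ is a vertex or arc of $\Sigma$ together with a lift of it to every $T^{(k)}$.
\end{definition}

The preimage in $\Sigma*f$ of a line of $\Sigma$ is a copy of $B_q^s$, with one coordinate for each $T^{(k)}$. The map $y\mapsto y+1$ on $T^{(k)}$ induces an automorphism $\tau_k\in K[k,k+s]$ of $\Sigma*f$. If $[f]=0$ then $\Sigma*f\cong\Sigma\otimes B_q^s$.

\begin{lemma}\label{LExtension}
If $(N,\sigma)$ is a transitive pair on $\Sigma$ and each element of $N$ multiplies $[f]$ by a scalar, then $\Sigma*f$ is a strip.
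\end{lemma}

\begin{proof}
Each element of $N$ lifts to $T_f$. As $\sigma$ normalizes $N$, it lifts to every $T^{(k)}$ and hence to $\Sigma*f$. The shift $\sigma$ also lifts, and $\prod_k\langle\tau_k\rangle$ is transitive on the lines above a given line of $\Sigma$. Finally, $\Sigma*f$ is connected because $\Sigma$ and the preimages of its lines are.
\end{proof}

\begin{proposition}\label{PExtension}
Let $(N,\sigma)$ be a transitive pair on a strip $\Gamma$. Let $\Lambda$ be an invariant subgroup, topologically generated by finitary automorphisms, such that $\nu(\Lambda)=q$ is prime. Put $\Sigma=\Gamma/\Lambda$. Then $\Gamma\cong\Sigma*f$ for some $s$ and $f$, and every element of $N$ lifts from $\Sigma[1,s]$ to $C_f$. If $\Lambda$ is central in $N$ then $f$ can be chosen so that $N$ fixes $[f]$.
\end{proposition}

\begin{proof}
Let $\Phi$ be the preimage of a line $\ell$ of $\Sigma$. Each component of $\Phi$ meets every level, so it is preserved by the finitary elements of $\Lambda$ and hence by $\Lambda$. Since $\Lambda$ is transitive on the levels of $\Phi$, there is only one component. The stabilizer $N_\ell$ is transitive on the lines of $\Phi$, and some shift preserves $\ell$. So $\Phi$ is a strip of valency $q$. By Theorem~\ref{TQuasi} we have $\Phi\cong B_q^s$, and $s$ does not depend on $\ell$. Number the coordinates $y_k$ of $\Phi$ so that $y_k$ occurs in the arcs in $E_k,\ldots,E_{k+s}$.

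Let $\Lambda^+_k$ and $\Lambda^-_k$ consist of the elements of $\Lambda$ that are trivial on all $E_i$ with $i<k$ and with $i>k+s$, respectively. Both are normal in $N$. The group $\Lambda_k^+$ acts trivially on the coordinates $y_j$ with $j<k$. It contains a finitary element that is non-trivial on $E_k$, so by normality it fixes no arc of $E_k$. Hence it acts non-trivially on the coordinate $y_k$. As $N_\ell$ is transitive on the $q$ values of $y_k$, so is $\Lambda_k^+$. In the same way $\Lambda_k^-$ is transitive on the values of $y_k$ and acts trivially on the $y_j$ with $j>k$.

It follows that the orbits of $\Lambda_{k-1}^-\Lambda_{k+1}^+$ on the vertices of $\Phi$ in $\Gamma_i$, or on its arcs in $E_i$, are the sets on which $y_k$ is constant. Where $y_k$ does not occur there is a single orbit. Put $T^{(k)}=\Gamma/(\Lambda_{k-1}^-\Lambda_{k+1}^+)$. Then $N$ acts on $T^{(k)}$, and $\sigma^k$ carries $T^{(0)}$ to $T^{(k)}$. The natural map from $\Gamma$ to the fibre product of the $T^{(k)}$ is bijective above every line of $\Sigma$, so it is an isomorphism.

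The description of the orbits also shows that $T^{(0)}$ is obtained from a $q$-fold cover $C$ of $\Sigma[1,s]$ in the way $T_f$ is obtained from $C_f$. The group $\Lambda$ acts on $C$ by covering transformations and is transitive on fibres. For each component of $\Sigma[1,s]$, some $z\in\Lambda$ therefore induces a $q$-cycle on one fibre, and so on all fibres above that component. Labelling these fibres so that $z$ acts as $y\mapsto y+1$ gives $C=C_f$. If $\Lambda$ is central then one $z$ serves for all components, since $N$ permutes them transitively. Then $N$ commutes with $y\mapsto y+1$, and so it fixes $[f]$.
\end{proof}

\begin{theorem}\label{TPrimePower}
Let $p$ be a prime and $k\ge1$. The strips of valency $p^k$ are precisely the extensions $\Sigma*f$, where $\Sigma$ is a strip of valency $p^{k-1}$ with a transitive pair $(P,\sigma)$, the group $P$ is a pro-$p$ group, and $f$ is an $\FF_p$-valued voltage on some $\Sigma[1,s]$ whose class is fixed by $P$. Moreover, $s$ can be taken to be the span of the given strip.
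\end{theorem}

\begin{proof}
These extensions are strips by Lemma~\ref{LExtension}. Conversely, let $\Gamma$ have valency $p^k$. Let $P$ be a Sylow $p$-subgroup of $\Aut_0(\Gamma)$, normalized by a shift $\sigma$. By Lemma~\ref{LIndex}(c) the number of paths between two given levels is a power of $p$. So $P$ is transitive on these paths, and hence on lines. The orbits of $K_0$ on $E_0$ have length divisible by $p$. Thus $P\cap K_0$ is a non-trivial finite normal subgroup of $P$, and it contains a subgroup $Z$ of order $p$ that is central in $P$.

The group $\Lambda=\prod_j Z^{\sigma^j}$ is central in $P$, so the stabilizer in $\Lambda$ of a vertex of $\Gamma_0$ fixes $\Gamma_0$ pointwise. By Lemma~\ref{LSpan}(b) it acts on $E_0$ as $Z$ does. Hence $\nu(\Lambda)=p$, and Proposition~\ref{PExtension} applies. The span of $\Gamma$ is at most the resulting $s$ because $\tau_0\in K[0,s]$. It is at least $s$ because $Z$ acts non-trivially on a copy of $B_p^s$.
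\end{proof}

\section{Two-ended digraphs whose valency is a product of two primes}

For valency $pq$ with $p\ne q$, the subgroup needed in Proposition~\ref{PExtension} may have to be found in a group smaller than the full automorphism group. We use a theorem of Kantor \cite{Kantor}: a symmetric design with $v$ points, block size $k<v/2$ and a 2-transitive automorphism group is a projective space, the Hadamard design with $(v,k)=(11,5)$, a design with $v=176$, or a design in which $v$ is a power of 4.

\begin{lemma}\label{LReduction}
Let $\Gamma$ be a simple strip of valency $pq$, where $p<q$ are primes. Then some transitive pair on $\Gamma$ has an invariant subgroup that is topologically generated by finitary automorphisms and for which $\nu$ is prime.
\end{lemma}

\begin{proof}
Let $\sigma$ be a shift preserving a line $L=(\alpha_i)$ with vertices $v_i\in\Gamma_i$. Let $M_0\le K_0$ be a minimal normal subgroup of $\Aut_0(\Gamma)$, identify $M_k=M_0^{\sigma^k}$ with $S=M_0$, and put $\Lambda=\prod_kM_k=S^\ZZ$. We are done unless $\nu(\Lambda)=pq$, so assume this. Then $\Gamma/\Lambda=\vZZ$ and $\Lambda$ is transitive on each $E_i$. Thus $pq$ divides $|S|$, and $S$ is a direct product of non-abelian simple groups of order divisible by $q$.

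Use the notation of Lemma~\ref{LIndex}. By Lemma~\ref{LSpan} we have $\Lambda_k=\prod_{j\ge k}M_j$, so $t=|S:A|$, where $A$ is the projection of $H_0$ to $M_0$. As $\Lambda_0$ is transitive on $E_n$ for large $n$, parts (a) and (b) of Lemma~\ref{LIndex} give $t=pq$. By part (a) and normality, the number of $\Lambda$-orbits on paths of length $n$ from $\Gamma_0$ is then bounded. If the stabilizer in $\Lambda$ of some path were intransitive on the arcs continuing it, the same would hold for all longer paths, and this number would be unbounded. Hence $\Lambda$ is transitive on lines.

\medskip\noindent{\em The group $S$ is simple.}
The group $A$ fixes $\alpha_0$. A normal subgroup of $S$ contained in $A$ is normal in $\Lambda$, so it is trivial on $E_0$ and hence trivial. Thus $S$ acts faithfully on the $pq$ cosets of $A$. Each simple factor has orbits of length $q$ or $pq$. If all had orbits of length $q$, the degree would be a power of $q$. So one factor is transitive. Its centralizer is semiregular, of order dividing $pq$, so there is no other factor.

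Consequently every subgroup strictly between $A$ and $S$ has index $q$ and is maximal. Put $R=N_S(A)$. Since $A\ne1$, either $R=A$ or $|R:A|=p$. The projection $H^*$ of $H$ to $M_0$ satisfies $A\le H^*\le R$, because $H_0$ is normal in $H$.

\medskip\noindent{\em If $H^*=A$ then $H=A^\ZZ$, and if $R\ne A$ then $H\ge[R,R]^\ZZ$.}
Let $\widetilde H$ be a $\sigma$-invariant group between $H$ and $\Lambda$ such that $\widetilde H\cap\Lambda_0$ projects into $A$. By induction $\widetilde H\cap\Lambda_0\le H_0\Lambda_n$ for every $n$, so $\widetilde H\cap\Lambda_0=H_0$. If $H^*=A$ we take $\widetilde H=A^\ZZ$, and both assertions follow because $H$ is closed and $\sigma$-invariant.

Suppose that $H^*=R\ne A$. Since $H\ne R^\ZZ$, there is a least $n\ge1$ such that the projection $D$ of $H$ to the coordinates $-n,\ldots,0$ is not $R^{n+1}$. Then $D$ projects onto the first $n$ factors and meets the last factor in $A$. So $D$ is the kernel of a homomorphism $R^{n+1}\to R/A$, and it contains $[R,R]^{n+1}$. We may therefore take $\widetilde H=H[R,R]^\ZZ$.

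\medskip
Let $U$ be the stabilizer in $\Lambda$ of any $v_i$. Its projection $U_j^*$ to $M_j$ contains $H^*$ and normalizes $U\cap M_j$. There are three cases.

\medskip\noindent{\em Case 1: $H^*=A$, and two distinct subgroups $R_1,R_2$ lie strictly between $A$ and $S$.}
By Burnside's theorem on groups of prime degree, $S$ is 2-transitive on the cosets of $R_1$. As $R_1\cap R_2=A$, the cosets of $R_1$ and $R_2$ are the points and blocks of a symmetric $(q,p,\lambda)$ design. From $\lambda(q-1)=p(p-1)$ and $\lambda<p$ we get $p\mid q-1$, and $q>2p$ since $q\ge5$. Now apply Kantor's theorem. For a projective space of dimension $n$ over $\FF_l$, the primality of $p$ and $q$ forces both $n$ and $n+1$ to be prime. Then $p=l+1$ and $q=l^2+l+1$ with $l$ a power of 2, and reduction modulo 3 gives $l=2$.

So $(p,q,S)$ is $(3,7,\PSL_3(2))$ or $(5,11,\PSL_2(11))$. In both cases $S$ has a subgroup $J=C_q\rtimes C_p$, and $S=AJ$ because $|A|$ is prime to $pq$. Then $(J^\ZZ,\sigma)$ is a transitive pair, and $C_q^\ZZ$ is the required subgroup.

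\medskip\noindent{\em Case 2: $R=A$, and Case 1 does not hold.}
Now $H=A^\ZZ$, so the set of lines is $\Omega^\ZZ$, where $\Omega$ is the set of cosets of $A$ in $S$. Every subgroup of $S$ containing $A$ is self-normalizing, so $U=\prod_j(U\cap M_j)$. Thus two lines meet in $\Gamma_i$ if and only if in each coordinate they are related by a certain $S$-congruence on $\Omega$, and all but finitely many of these congruences are universal. There is at most one non-trivial proper $S$-congruence, so some regular cyclic group $J\le\Sym(\Omega)$ preserves all $S$-congruences. Then $J^\ZZ$ acts on $\Gamma$, the pair $(J^\ZZ,\sigma)$ is transitive, and $C_q^\ZZ\le J^\ZZ$ is the required subgroup.

\medskip\noindent{\em Case 3: $R\ne A$, and Case 1 does not hold.}
Now every proper subgroup of $S$ containing $H^*$ lies in $R$. Also $[R,R]\ne1$, for otherwise distinct conjugates of $R$ would meet trivially and $S$ would be a Frobenius group. Let $R^{(j)}$ be the copy of $R$ in $M_j$. If $U_j^*\le R$ then $[U,R^{(j)}]\le[R^{(j)},R^{(j)}]\le U$. If $U_j^*=S$ then $U\cap M_j$ is a non-trivial normal subgroup of $M_j$, so $M_j\le U$. In both cases $R^{(j)}$ normalizes $U$.

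For $x\in R^{(j)}$ the rule $v_i^g\mapsto v_i^{xg}$, where $i\in\ZZ$ and $g\in\Lambda$, therefore defines a finitary automorphism of $\Gamma$. It commutes with $\Lambda$, and it is non-trivial when $x\notin A$. Let $\Lambda'$ be the closed group generated by these automorphisms. It is an invariant subgroup for the pair $(\Lambda\Lambda',\sigma)$. Since $S$ embeds in $\Sym(q)$, the orders of $R$ and $\Lambda'$ are prime to $q$. Hence $\nu(\Lambda')=p$.
\end{proof}

It remains to study the extensions of $\Sigma=B_X^r$ with its standard shift. Let $s\ge1$ and $n=r+s-1$. A voltage on $\Sigma[1,s]$ is a sequence of functions $f_1,\ldots,f_{s-1}:X^{r+1}\to\FF_q$. The extension has vertex set $\ZZ\times X^r\times\FF_q^s$, and for all $x_{r+1}\in X$ and $y\in\FF_q$ it has an arc from $(i;x_1,\ldots,x_r;y_1,\ldots,y_s)$ to
$$(i+1;\ x_2,\ldots,x_{r+1};\ y,\ y_1+f_1(x),\ldots,y_{s-1}+f_{s-1}(x)),$$
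where $x=(x_1,\ldots,x_{r+1})$. Define the {\em total voltage}
$$F(x_1,\ldots,x_n)=\sum_{j=1}^{s-1}f_j(x_j,\ldots,x_{j+r}),$$
and let $W$ be the space of all functions $h(x_s,\ldots,x_n)-g(x_1,\ldots,x_r)$.

\begin{lemma}\label{LTotal}
The voltage $f$ is a coboundary if and only if $F\in W$.
\end{lemma}

\begin{proof}
For a coboundary the sum telescopes. Conversely, if $F=h-g$, put
$$g_j=g+f_1+\cdots+f_{j-1}=h-f_j-\cdots-f_{s-1}\qquad(1\le j\le s).$$
The first expression involves only $x_1,\ldots,x_{j+r-1}$ and the second only $x_j,\ldots,x_n$. So $g_j$ is a function on $\Sigma_j$, and $f_j=g_{j+1}-g_j$.
\end{proof}

The extension thus depends only on $F$ modulo $W$, and we denote it by $\Theta(X,q;r,s;F)$. Note that $\Sigma[1,s]$ is connected if $s>r$, while for $s\le r$ its components are indexed by the values of $(x_s,\ldots,x_r)$.

Suppose that $X\subseteq\FF_q$ and $|X|=p$. The monomials with exponents less than $p$ form a basis for the functions on $X^n$, and both $W$ and the space of total voltages are spanned by monomials. Call a pair of integers $(a,b)$ {\em admissible} if
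$$a<s,\qquad b>r,\qquad 0\le b-a\le r.$$
A non-constant monomial with first variable $x_a$ and last variable $x_b$ is a total voltage outside $W$ precisely when $(a,b)$ is admissible. When $p\mid q-1$ we write $\mu_p$ for the subgroup of order $p$ in $\FF_q^*$.

\begin{theorem}\label{Tpq}
Let $p\le q$ be primes. Up to isomorphism, the two-ended highly-arc-transitive digraphs of valency $pq$ are the following.
\begin{itemize}
\item[{\rm (i)}] The products $B_p^r\otimes B_q^s=\Pl^{r-1}(\Delta_p)\otimes\Pl^{s-1}(\Delta_q)$ with $r,s\ge1$.
\item[{\rm (ii)}] If $p\mid q-1$, the digraphs $\Theta(\mu_p,q;r,s;F)$ with $r\ge0$, $s\ge2$ and
$$F=x_a^{e_a}x_{a+1}^{e_{a+1}}\cdots x_b^{e_b},$$
where $(a,b)$ is admissible, $0\le e_j<p$, $e_a=1$, $e_b\ne0$, and $e_j=0$ for $s\le j\le r$.
\item[{\rm (iii)}] If $p=q$, the digraphs $\Theta(\FF_p,p;r,s;F)$ with $2\le s\le 2r$ and
$$F=\sum_{(a,b)}\beta_{ab}x_ax_b+\sum_{r<c<s}\lambda_cx_c,$$
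where the first sum runs over the admissible pairs with $a\le r$ and $b\ge s$, the coefficients lie in $\FF_p$, and some $\beta_{ab}$ is non-zero.
\end{itemize}
\end{theorem}

\begin{proof}
In (ii) the group $\mu_p^\ZZ$ multiplies $F$ by scalars, and in (iii) the translation group $\FF_p^\ZZ$ fixes $F$ modulo $W$. So all the listed digraphs are strips by Lemma~\ref{LExtension}. They are simple when $r\geq1$. If $r=0$ then $F=x_a$, and again an arc is determined by its ends. Conversely, let $\Gamma$ be a simple strip of valency $pq$.

\medskip
Suppose first that $p=q$. By Theorems~\ref{TPrimePower} and~\ref{TQuasi} we have $\Gamma\cong\Sigma*f$, where $\Sigma\cong B_p^r$, the number $s\ge1$ is the span of $\Gamma$, and $[f]$ is fixed by a pro-$p$ group $P$ belonging to a transitive pair $(P,\sigma)$. In each coordinate $P$ induces a regular cyclic group, and by transitivity $P$ is the full product of these groups. Label one coordinate by $\FF_p$ accordingly and carry the labels to the others by $\sigma$. Then $\sigma$ is the standard shift and $P$ is the translation group.

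Delete from $F$ its monomials in $W$. The difference operator $D_i$ in the variable $x_i$ preserves $W$, and $D_iF\in W$ by Lemma~\ref{LTotal}. In degrees less than $p$ we have $\partial/\partial x_i=\sum_{j=1}^{p-1}(-1)^{j-1}D_i^j/j$, so $\partial F/\partial x_i\in W$. Hence every monomial of $F$ falls into $W$ when divided by any one of its variables. If it contains some $x_c$ with $r<c<s$, it therefore equals $x_c$. Otherwise its first and last variables $x_a$ and $x_b$ satisfy $a\le r$ and $b\ge s$, and it equals $x_ax_b$. Such an admissible pair exists only if $2\le s\le 2r$.

This gives (i) or (iii), unless $F$ is linear and non-zero. In that case $s>r$, and the $f_j$ can be taken to be linear. The paths of length $s$ from the zero vertex of $\Gamma_0$ then form a vector space of dimension $2s>r+s$, so some non-zero path ends at the zero vertex of $\Gamma_s$. Translation by this path is a non-trivial element of $K[0,s-1]$, which is impossible since $s$ is the span.

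\medskip
Now let $p<q$. Take $(N,\sigma)$ and $\Lambda$ from Lemma~\ref{LReduction}, and write $q'=\nu(\Lambda)$ and $p'=pq/q'$. We may assume that $\sigma$ normalizes a Sylow $p'$-subgroup $P$ of $N$. By Proposition~\ref{PExtension} and Theorem~\ref{TQuasi} we have $\Gamma\cong\Sigma*f$ with $\Sigma\cong B_X^r$, $|X|=p'$ and $s\ge1$. The group $P$ is transitive on the lines of $\Sigma$. As above, we may regard $X$ as a cyclic group in such a way that $P$ induces $X^\ZZ$ and $\sigma$ is the standard shift. Every element of $X^n$ lifts to $C_f$.

Write $X^n=X'\times X''$, where $X''$ consists of the coordinates $j$ with $s\le j\le r$. The group $X''$ permutes the components of $\Sigma[1,s]$ regularly, and $X'$ preserves each of them. Without changing the cover, we may thus replace $f$ by the $X''$-invariant voltage that agrees with it on one component. If $[f]=0$ we have (i). Otherwise the lifting criterion on that component shows that $[f]$ is an eigenvector of $X^n$, fixed by $X''$. By Lemma~\ref{LTotal} and Maschke's theorem we can choose $F$ itself to be such an eigenvector. After rescaling, $F$ is then a homomorphism $X^n\to\FF_{q'}^*$ that is trivial on $X''$. It is non-trivial because $F\notin W$. Hence $p'\mid q'-1$, so $p'=p$ and $q'=q$. Identify $X$ with $\mu_p$ by means of the first non-trivial component of $F$. This gives (ii).
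\end{proof}

In the next theorem the digraphs in (i) are assigned $F=0$, and when $p=q$ their factors are ordered so that $r\ge s$.

\begin{theorem}\label{TIso}
Two digraphs in Theorem~\ref{Tpq}, with parameters $(r,s,F)$ and $(r',s',F')$, are isomorphic if and only if $(r,s)=(r',s')$ and one of the following holds.
\begin{description}
\item[(a)] $p<q$ and $F=F'$.
\item[(b)] $p=q$ and there are $u_k,c_k\in\FF_p^*$, $k\in\ZZ$, such that for all $k$
$$F'(u_{k+1}x_1,\ldots,u_{k+n}x_n)=c_kF(x_1,\ldots,x_n).$$
\end{description}
\end{theorem}

\begin{proof}
Under (b) the map $x_k\mapsto u_kx_k$ lifts to isomorphisms between all the covers, so the conditions are sufficient. For necessity let $\Gamma=\Sigma*f$ be on the list and put $\Lambda=\prod_k\langle\tau_k\rangle$. We first recover the $\Lambda$-orbits from a Sylow $q$-subgroup $Q$ of $\Aut_0(\Gamma)$.

Let $p<q$ and take $Q\ge\Lambda$. Since $pq<q^2$, every orbit of $Q_v$ on the arcs entering or leaving $v$ has length $q$. So adjacent vertices have $Q$-orbits of equal length. This common length is a power of $q$ that divides $|\Gamma_0|=p^rq^s$. Hence $Q$ and $\Lambda$ have the same orbits on vertices and on arcs.

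Let $p=q$. The automorphisms that centralize $\Lambda$ and induce translations of $\Sigma$ form a pro-$p$ group that is transitive on lines. Choose $Q$ to contain it, and let $z$ be a finitary central element of $Q$. Then $z$ acts on $\Sigma$ and on each $T^{(k)}$. On $\Sigma$ it commutes with all translations, so it is the translation by a finitely supported sequence $(w_k)$. We claim that this sequence is zero. If $s\le r$, then $z$ commutes with the map that acts as $\tau_k$ above one component of $\Sigma[k+1,k+s]$ and trivially above the others. So $z$ preserves that component, and $w_{k+s}=0$ for all $k$. If $s>r$, choose $b$ with some $\beta_{ab}\ne0$. The translation $x_b\mapsto x_b+1$ has a lift that acts on level 1 of $C_f$ by $(x,y)\mapsto(x,y-\sum_a\beta_{ab}x_a)$. Since $z$ commutes with this lift and its shifts, $\sum_a\beta_{ab}w_{k+a}=0$ for all $k$. As the support is finite, the claim follows.

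Thus $z$ translates each fibre of $T^{(k)}$, and by a constant amount because it centralizes $Q$. So $z$ is a finite product of powers of the $\tau_k$. As in the proof of Theorem~\ref{TPrimePower}, each $K_k$ contains a non-trivial central element of $Q$. The span is at most $s$, so this element generates $\langle\tau_k\rangle$. Hence $\Lambda$ is the closure of the group of finitary central elements of $Q$.

Now take an isomorphism between two listed digraphs. After composing with an automorphism we may assume that it preserves levels and matches the chosen Sylow subgroups. It then induces an isomorphism $g:\Sigma\to\Sigma'$, so $(r,s)=(r',s')$. On the preimage $B_q^s$ of each line it acts coordinatewise, so $g$ lifts to an isomorphism $T^{(k)}\to T'^{(k)}$ for every $k$. In particular $F=0$ if and only if $F'=0$, and we assume that both are non-zero.

The elements of $\Sym(X)^\ZZ$ that lift to every $T'^{(k)}$ form a closed group. Both $X^\ZZ$ and its conjugate by $g$ are Sylow $p$-subgroups of that group. So we may assume that $g$ normalizes $X^\ZZ$ and fixes the line of identity elements. Then $g$ acts in coordinate $k$ as an automorphism $u_k\in\FF_p^*$ of the group $X$. Apply the lifting criterion to the component of $\Sigma[k+1,k+s]$ that meets this line. Neither $F$ nor $F'$ involves $x_s,\ldots,x_r$ or has a monomial in $W$. Hence $F'$, composed with $(u_{k+1},\ldots,u_{k+n})$, equals $c_kF$ for some $c_k\ne0$. For $p=q$ this is (b). For $p<q$ the condition $e_a=1$ gives $u_{k+a}=1$ for all $k$, and so $F=F'$.
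\end{proof}

For prime valency there is at most one digraph with levels of a given size. For valency 4 the number already grows faster than any polynomial in that size.

\begin{corollary}
Up to isomorphism, the number of two-ended highly-arc-transitive digraphs of valency $4$ with levels of size $2^h$ is
$$\Big\lfloor\frac h2\Big\rfloor+\sum_{\substack{r+s=h\\ 2\le s\le2r}}\Big(2^{\binom{\min(s,\,2r+2-s)}{2}}-1\Big)\,2^{\max(0,\,s-r-1)}=2^{h^2/8+O(h)}.$$
\end{corollary}

\begin{proof}
For $p=2$ condition (b) says that $F=F'$. The binomial coefficient counts the pairs $(a,b)$ in (iii), and the last exponent counts the indices $c$.
\end{proof}

\begin{example}\label{EFour}
In $\Theta(\FF_p,p;1,2;x_1x_2)$ there is an arc from $(i;x;y_1,y_2)$ to $(i+1;x';y_1',y_2')$ if and only if $y_2'=y_1+xx'$. Two vertices in the same level with different values of $x$ share exactly $p$ of their $p^2$ out-neighbours, so the alternets are not complete. For $p=2$ this is a counterexample to the conjecture of \cite{CPW} with valency 4 and levels of size 8. The counterexample built from a 6-cycle in \cite{DMS} is $\Theta(\mu_2,3;0,2;x_1)$, with valency 6 and levels of size 9.
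\end{example}

\section{Valencies that force complete alternets}

A number $d$ is {\em cyclic} if $\gcd(d,\varphi(d))=1$. It is then square-free, and every group of order dividing $d$ is cyclic. We call a bipartite graph {\em edge-transitive} if the automorphisms preserving its two sides are transitive on edges. For subgroups $U,V$ of a finite group, the {\em coset graph} has the cosets of $U$ and of $V$ in $\langle U,V\rangle$ as vertices and the cosets of $U\cap V$ as edges. It is connected and edge-transitive, and it is complete bipartite if and only if $UV=VU$. Call a pair of groups $A\le M$ {\em $d$-tame} if $|M:A|$ divides $d$ and $UV=VU$ for all subgroups $U,V$ between $A$ and $M$.

\begin{lemma}\label{LTame}
Let $d$ be cyclic, and let $Y=\langle U,V\rangle$ be a finite group in which $|Y:U|$ and $|Y:V|$ divide $d$. Put $I=U\cap V$. Suppose that $Y$ has normal subgroups $1=Y_0\le\cdots\le Y_n=Y$ such that each pair $(I\cap Y_{i+1})Y_i\le Y_{i+1}$ is $d$-tame. Then $Y=UV$.
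\end{lemma}

\begin{proof}
The hypotheses pass to quotient groups, and we use induction on $|Y|$. We may assume that $M=Y_1\ne1$. Two subgroups $B,C$ of the same order between $M\cap I$ and $M$ coincide, because $|BC:B\cap C|=|B:B\cap C|^2$ divides $d$. Now $D=(M\cap U)(M\cap V)$ is a subgroup, and its conjugates under $U$ and under $V$ contain $M\cap I$. So $D$ is normal in $Y$. If $D\ne1$ then induction gives $Y=UDV=UV$.

Suppose that $D=1$. Then $|M|$ divides $d$, so $M$ is cyclic and contains a normal subgroup $Z$ of $Y$ of prime order $q$. By induction $Y=UZV$. The numbers $a=|Y:UZ|$ and $b=|Y:VZ|$ divide $d/q$, so they are prime to both $q$ and $q-1$. The group $J=U\cap VZ$ acts on the $q$ cosets of $V$ in $VZ$ by affine maps. Hence the orbit length $|J:I|$ equals $q$ or divides $q-1$. As $|Y:I|$ divides $d^n$, it equals $q$ or 1. If it equals $q$ then $JV=ZV$ and $Y=UV$.

Suppose finally that $J=I$. Then $UZ\cap VZ=IZ$, so the coset graph is a connected cover of $K_{a,b}$ with covering group $Z$. Its voltage is an $a\times b$ matrix $f$ over $\FF_q$, determined up to adding constants to rows and columns. Since $q\nmid ab$, there is exactly one choice with all row and column sums zero. For this choice $f(x^g,y^g)=\chi(g)f(x,y)$ for all $g\in Y$, where $\chi:Y\to\FF_q^*$ describes the action on $Z$. By connectedness $f\neq0$, so by edge-transitivity $f$ takes $|\chi(Y)|$ non-zero values, equally often. Thus $|\chi(Y)|$ divides $\gcd(ab,q-1)=1$. So $f$ is a non-zero constant, and its row sums are not zero. This is a contradiction.
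\end{proof}

\begin{theorem}\label{TValencies}
For an integer $d\ge2$ the following are equivalent.
\begin{description}
\item[(a)] Every two-ended highly-arc-transitive digraph of valency $d$ is a layerwise product of digraphs $\Pl^r(\Delta_p)$ with $p$ prime.
\item[(b)] Every two-ended highly-arc-transitive digraph of valency $d$ has complete alternets.
\item[(c)] The number $d$ is square-free, and every connected edge-transitive bipartite graph whose number of edges divides $d$ is complete bipartite.
\end{description}
These conditions imply that $d$ is cyclic.
\end{theorem}

\begin{proof}
In a product as in (a), vertices with a common out-neighbour have the same out-neighbours. So (a) implies (b).

Suppose that (c) fails. If $p^2\mid d$, take the digraph of Example~\ref{EFour}. Otherwise there is a connected edge-transitive bipartite graph $T$ with sides $A_1,A_2$ that is not complete bipartite and whose number of edges divides $d$. Construction 2 of \cite{DMS} has vertex set $\ZZ\times A_1\times A_2$, with an arc from $(i,a_1,a_2)$ to $(i+1,b_1,b_2)$ whenever $a_1b_2$ is an edge of $T$. It is shown there to be connected and highly-arc-transitive. Its valency is the number of edges of $T$, and its alternets are not complete. In either case a product with a suitable $\Delta_c$ violates (b).

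\medskip
Now assume (c). If $p$ and $q$ were prime divisors of $d$ with $p\mid q-1$, the graph on two copies of $\FF_q$ that joins $y$ to $z$ when $z-y\in\mu_p$ would violate (c). So $d$ is cyclic. Applying (c) to coset graphs shows that every pair of finite groups whose index divides $d$ is $d$-tame.

We prove by induction on $|E_0|$ that every strip $\Gamma$ of valency dividing $d$ is a product of strips $B_p^r$ with $p$ prime and $r\ge0$. This gives (a), since a simple product has no factor with $r=0$. The strip $\vZZ$ is the empty product. If the arcs of $\Gamma$ have multiplicity $c>1$, then $\Gamma$ is the product of its underlying simple strip and $B_c^0$, and induction applies. So let $\Gamma$ be simple and of valency at least 2. It suffices to show that its alternets are complete, for then $\Gamma$ is the line digraph of a smaller strip.

Write $[u]$ for the class of vertices with the same out-neighbours as $u$. These classes are non-trivial, because if $s$ is the span then $K_0$ moves a vertex of $\Gamma_s$ and fixes $\Gamma_{s+1}$ pointwise. Let $\Gamma'$ have the classes as vertices, with one arc from $[u]$ to $[w]$ for each out-neighbour $w$ of the class $[u]$. The natural map $\Gamma\to\Gamma'$ is equivariant and is bijective on the arcs leaving any vertex, so finite paths lift. Hence $\Gamma'$ is a strip of the same valency with smaller levels. By induction it is a product, so the number of sources in an alternet of $\Gamma'$ divides $d$.

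The alternets of $\Gamma$ in $E_0$ partition $\Gamma_0'$, through their sources, into parts of equal size. This partition refines the one given by the alternets of $\Gamma'$. So the number of classes of sources in an alternet of $\Gamma$ divides $d$. Reversing the arcs, the same is true of the classes of sinks, formed according to in-neighbours.

Use the notation of Lemma~\ref{LIndex} with $\Lambda=\Aut_0(\Gamma)$, and let bars denote groups induced on $E_0$. Let $Y\le\overline\Lambda$ be the stabilizer of the alternet containing $\alpha_0$. Let $U$ and $V$ be the stabilizers in $Y$ of the source class and the sink class of $\alpha_0$. Then $Y=\langle U,V\rangle$ since the alternet is connected, and we have shown that $|Y:U|$ and $|Y:V|$ divide $d$.

Consider the normal subgroups $Y\cap\overline\Lambda_k$ for $k=1,0,-1,\ldots$, of which the first is trivial. The factor $(Y\cap\overline\Lambda_k)/(Y\cap\overline\Lambda_{k+1})$ embeds in $\overline\Lambda_k/\overline\Lambda_{k+1}$. There the image of $U\cap V\cap\overline\Lambda_k$ contains that of $\overline H_k$, whose index divides $t$ and hence $d$. For large negative $k$ the group $\overline\Lambda_k$ is transitive, so $(U\cap V)(Y\cap\overline\Lambda_k)=Y$, and we may end the series with $Y$. Lemma~\ref{LTame} now gives $Y=UV$. So $U$ is transitive on the classes of sinks, and the alternet is complete.
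\end{proof}

\noindent
{\bf Remark.} Not every cyclic number satisfies (c). The incidence graph of the points and 3-subsets of a set of size 319 has $3\cdot11\cdot29\cdot53\cdot317$ edges, and this number is cyclic.

\medskip
Such exceptions are rare. Let $\mathcal E$ be the set of odd numbers that occur as the index of a maximal subgroup in a non-abelian finite simple group, the pairs $\Alt(n-1)<\Alt(n)$ being disregarded. We quote three results. Erd\H{o}s \cite{Erdos} proved that the number $C(x)$ of cyclic numbers up to $x$ is asymptotic to $e^{-\gamma}x/\log\log\log x$, where $\gamma$ is Euler's constant. Cameron, Neumann and Teague \cite{CNT} proved that the number of $n\le x$ for which there is a primitive group of degree $n$ other than $\Alt(n)$ and $\Sym(n)$ is $2\pi(x)+O(\sqrt x)$. By Guralnick \cite{Guralnick}, a prime in $\mathcal E$ is 11, 23 or of the form $(l^k-1)/(l-1)$ with $l$ a prime power.

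\begin{corollary}\label{CDensity}
The conditions of Theorem~\ref{TValencies} hold for every cyclic number $d\geq 2$ with no divisor in $\mathcal E$. The number of valencies $d\le x$ for which they hold is asymptotic to $e^{-\gamma}x/\log\log\log x$.
\end{corollary}

\begin{proof}
We may assume that $d>2$, so that $d$ is odd. To verify (c), apply Lemma~\ref{LTame} to a chief series of the edge-transitive group, with $U$ and $V$ the stabilizers of two adjacent vertices. It is enough to show that a characteristically simple group $M$, acting transitively on $n>1$ points with $n\mid d$, is primitive. If $M$ is abelian then $n$ is prime.

Otherwise let $S$ be a simple factor of $M$ that acts non-trivially. Its orbit length divides $d$, so $S\cong\Alt(l)$ with $l\mid d$, and a point stabilizer lies in $\Alt(l-1)$. If the stabilizer were smaller, $\Alt(l-1)$ would have a maximal subgroup of odd index $j$ with $jl\mid d$. For $l\ge7$ this gives $j\in\mathcal E$. For $l=5$ it gives $15\mid d$, and $15\in\mathcal E$ because of $\PSL_4(2)$. Hence every factor that acts non-trivially has orbits of length $l$, and $n$ divides a power of $l$. As $n$ is square-free, $n=l$ and $M$ is primitive.

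For the count, note that the degrees in the theorem of \cite{CNT} include $p$ and $p+1$ for every prime $p\ge5$. So $\mathcal E$ has $O(\sqrt x)$ composite members up to $x$. By \cite{Guralnick} the same bound holds for its prime members, since $k=2$ requires $l$ to be a power of 2. In particular $\sum_{n\in\mathcal E}1/n$ converges.

For fixed $n\in\mathcal E$ with a prime divisor $p$, a cyclic multiple of $n$ has no prime factor congruent to 1 modulo $p$. Sieving by such primes up to $\log x$ leaves $O(x(\log\log x)^{-1/(p-1)})=o(C(x))$ numbers up to $x$. Uniformly for $n\le\sqrt x$, there are at most $C(x/n)=O(C(x)/n)$ cyclic multiples of $n$ up to $x$. The members of $\mathcal E$ above $\sqrt x$ have $O(x^{3/4})$ multiples up to $x$ altogether. Together these estimates show that only $o(C(x))$ cyclic numbers up to $x$ have a divisor in $\mathcal E$.
\end{proof}

\begin{thebibliography}{99}

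\bibitem{CNT} P.~J. Cameron, P.~M. Neumann and D.~N. Teague. On the degrees of primitive permutation groups. {\em Math. Z.}, 180:141--149, 1982.

\bibitem{CPW} P.~J. Cameron, C.~E. Praeger and N.~C. Wormald. Infinite highly arc transitive digraphs and universal covering digraphs. {\em Combinatorica}, 13:377--396, 1993.

\bibitem{DMS} M.~DeVos, B.~Mohar and R.~\v{S}\'amal. Highly arc-transitive digraphs -- structure and counterexamples. {\em Combinatorica}, 35:553--571, 2015. arXiv:1110.2945.

\bibitem{DingWu} Z.~Ding and C.~X. Wu. Generalizing Praeger--Xu graphs. arXiv:2610.35623, 2026.

\bibitem{DobsonSpiga} E.~Dobson and P.~Spiga. Cayley numbers with arbitrarily many distinct prime factors. {\em J. Combin. Theory Ser. B}, 122:301--310, 2017.

\bibitem{Erdos} P.~Erd\H{o}s. Some asymptotic formulas in number theory. {\em J. Indian Math. Soc. (N.S.)}, 12:75--78, 1948.

\bibitem{ForneyTrott} G.~D. Forney and M.~D. Trott. The dynamics of group codes: state spaces, trellis diagrams, and canonical encoders. {\em IEEE Trans. Inform. Theory}, 39:1491--1513, 1993.

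\bibitem{Guralnick} R.~M. Guralnick. Subgroups of prime power index in a simple group. {\em J. Algebra}, 81:304--311, 1983.

\bibitem{Kantor} W.~M. Kantor. Classification of 2-transitive symmetric designs. {\em Graphs Combin.}, 1:165--166, 1985.

\bibitem{Kitchens} B.~P. Kitchens. Expansive dynamics on zero-dimensional groups. {\em Ergodic Theory Dynam. Systems}, 7:249--261, 1987.

\bibitem{MMP} A.~Malni\v{c}, D.~Maru\v{s}i\v{c} and P.~Poto\v{c}nik. Elementary abelian covers of graphs. {\em J. Algebraic Combin.}, 20:71--97, 2004.

\bibitem{MPS} R.~G. M\"oller, P.~Poto\v{c}nik and N.~Seifter. Infinite arc-transitive and highly-arc-transitive digraphs. arXiv:1811.02995, 2018.

\bibitem{MPS2} R.~G. M\"oller, P.~Poto\v{c}nik and N.~Seifter. Sharply $k$-arc-transitive-digraphs: finite and infinite examples. arXiv:1810.09954, 2018.

\bibitem{Neumann} C.~Neumann. Constructing highly arc transitive digraphs using a layerwise direct product. arXiv:1111.1075, 2011.

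\bibitem{SMT} N.~T. Sindhushayana, B.~Marcus and M.~Trott. Homogeneous shifts. {\em IMA J. Math. Control Inform.}, 14:255--287, 1997.

\end{thebibliography}

\end{document}
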